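\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.} }{\hfill\rule{3mm}{3mm}\par\medskip}

\newcommand{\ZA}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Group Connectivity is Monotone up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tutte proved that a graph with a nowhere-zero flow in a finite Abelian group $S$ also has one in every Abelian group $T$ with $|T|\ge |S|$. The corresponding statement for group connectivity is false. Langhede and Thomassen showed in 2020 that it becomes true for $|T|>8|S|^3$, and that it can fail for $|T|=(2-o(1))|S|$. We determine the correct order of magnitude: every $S$-connected graph is $T$-connected whenever $|T|\ge 10^4|S|$. The main step is to show that, in every finite Abelian group, a $3$-edge-connected graph has a flow avoiding any prescribed $10^{-4}$ fraction of the group on each edge. For cyclic $T$ we reduce the factor $10^4$ to $4$. For subdivisions of highly edge-connected graphs we find the asymptotically best factor, which is $p/(p-1)$, where $p$ is the least prime divisor of $|T|$.
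\\[2mm]
\textbf{AMS Subject Classification (2020):} 05C21, 05C40, 05C15
\end{abstract}

\section{Introduction}

All graphs are finite and may have loops and parallel edges. A graph with one vertex counts as $\lambda$-edge-connected for every $\lambda$. All groups are finite, Abelian and written additively, apart from $\Z$ and $\R$ in the proofs. Each graph $G$ carries a fixed orientation, and $E^+(v)$ and $E^-(v)$ are the sets of edges leaving and entering a vertex $v$. The {\bf boundary} of a mapping $\varphi:E(G)\to T$ is
\[
\partial\varphi(v)=\sum_{e\in E^+(v)}\varphi(e)-\sum_{e\in E^-(v)}\varphi(e).
\]
It belongs to the set $\ZA(G,T)$ of mappings $V(G)\to T$ whose values sum to zero. If $\partial\varphi=0$, then $\varphi$ is a {\bf $T$-flow}. The graph $G$ is {\bf $T$-connected} if each member of $\ZA(G,T)$ is the boundary of a mapping $E(G)\to T\setminus\{0\}$.

The theory of nowhere-zero flows rests on the fact that a larger group is always at least as good as a smaller one.

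\begin{theorem}\label{thm:tutte}{\rm\cite{Tutte54}}
If $G$ has a nowhere-zero $S$-flow and $|T|\ge |S|$, then $G$ has a nowhere-zero $T$-flow.
\end{theorem}

Jaeger, Linial, Payan and Tarsi \cite{JLPT} introduced group connectivity in 1992. They proved that $3$-edge-connected graphs are $T$-connected for $|T|\ge6$, which strengthens Seymour's $6$-flow theorem \cite{Seymour}. It has been a basic question since then how much of Theorem \ref{thm:tutte} survives in this setting. For $|S|=|T|$ the analogue fails. Hu\v{s}ek, Moheln\'{i}kov\'{a} and \v{S}\'{a}mal \cite{HMS} separated $\Z_4$ from $\Z_2^2$, and Han, Li, Li and Wang \cite{HLLW} did so with $3$-edge-connected cubic graphs; see \cite{LM,LT24} for later work on groups of equal order. It fails for $|T|>|S|$ as well, since $\Z_5$-connectivity does not imply $\Z_6$-connectivity \cite{JLPT}. It does hold for $S=\Z_3$ \cite{LLL}.

To measure the failure, Langhede and Thomassen \cite{LT20} defined $g(k)$ as the least number such that a graph which is $S$-connected for some group of order $k$ is $T$-connected for all groups of order at least $g(k)$. As far as we know, their bounds have not been improved.

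\begin{theorem}\label{thm:LT}{\rm\cite{LT20}}
We have $g(k)\le 8k^3+1$ for all $k$, and $g(k)>(2-o(1))k$ for infinitely many primes $k$.
\end{theorem}

Our main result closes this gap up to a constant factor. Note that $g(k)\ge k$ for $k\ge 3$, as the cycle of length $k-1$ shows.

\begin{theorem}\label{thm:main}
Let $|S|=k\ge2$ and $|T|\ge 10^4(k-1)$. Then every $S$-connected graph is $T$-connected. In particular, $g(k)=\Theta(k)$.
\end{theorem}

We deduce this from a list version of the theorem of Jaeger et al. Let $X=(X_e)_{e\in E(G)}$ be a family of subsets of $T$, called {\bf lists}. We call $G$ {\bf $(T,X)$-connected} if each member of $\ZA(G,T)$ is the boundary of a mapping $\varphi$ with $\varphi(e)\in X_e$ for all $e$.

\begin{theorem}\label{thm:lists}
Let $G$ be $3$-edge-connected and let $T$ be any group. If $|T\setminus X_e|\le 10^{-4}|T|$ for every edge $e$, then $G$ is $(T,X)$-connected.
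\end{theorem}

The earlier bound for general groups \cite{LT20} allows fewer than $|T|^{1/3}/2$ forbidden values per edge. For elementary Abelian groups, DeVos \cite{DeVos} obtained list versions of Jaeger's flow theorems by algebraic methods. The fraction $10^{-4}$ cannot be replaced by $1/4$: take the Petersen graph and forbid the kernel of a homomorphism from $T$ onto $\Z_2^2$.

In a $2$-edge-connected graph, call two edges {\bf equivalent} if they are equal or form an edge-cut. The size $q(G)$ of a largest equivalence class is the {\bf cyclicity} of $G$ \cite{LT20}. Theorem \ref{thm:lists} shows that this easily computed number decides group connectivity, except for orders in a range of bounded ratio.

\begin{corollary}\label{cor:cyc}
Let $G$ be a $2$-edge-connected graph with at least one edge. Then $G$ is $T$-connected if $|T|\ge 10^4q(G)$, and is not $T$-connected if $|T|\le q(G)$.
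\end{corollary}

The second assertion is known \cite{LT20}, and the first was known for $|T|>8q(G)^3$.

When $T$ is cyclic, a different argument gives small constants.

\begin{theorem}\label{thm:cyclic}
Let $k\ge2$.
\begin{itemize}
\item[(1)] If $|S|=k$ and $n\ge4(k-1)$, then every $S$-connected graph is $\Z_n$-connected.
\item[(2)] If $n\ge2k$, then every $\Z_k$-connected graph is $\Z_n$-connected.
\item[(3)] If $G$ is $3$-edge-connected and $|\Z_n\setminus X_e|\le n/6$ for all $e$, then $G$ is $(\Z_n,X)$-connected.
\end{itemize}
\end{theorem}

For odd primes $k$, the conclusions of (1) and (2) fail at $n=2k-4$; see the end of Section \ref{sec:high}.

Combining the two methods, we can treat much smaller lists in highly edge-connected graphs. Lists contained in cosets of a proper subgroup are an obstruction at any connectivity. Call $Y\subseteq T$ {\bf $\varepsilon$-spread} if $|Y\setminus C|\ge\varepsilon|T|$ for every coset $C$ of a proper subgroup of $T$.

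\begin{theorem}\label{thm:spread}
For every $\varepsilon>0$ there is an integer $\lambda$ with the following property. If $G$ is $\lambda$-edge-connected, $T$ is a nontrivial group, and every list $X_e$ is $\varepsilon$-spread, then $G$ is $(T,X)$-connected.
\end{theorem}

This may be compared with the weak $3$-flow and weak circular flow theorems \cite{Th12,LTWZ}, and with Thomassen's theorem on flows with values in one fixed set \cite{Th14}. Here the lists vary from edge to edge, and $\lambda$ does not depend on the group. The graphs giving the lower bound in Theorem \ref{thm:LT} are subdivisions of highly edge-connected graphs, and for this class we obtain the sharp factor.

\begin{corollary}\label{cor:sharp}
For every $\varepsilon>0$ there is an integer $\lambda$ with the following property. Let $G$ be a subdivision of a $\lambda$-edge-connected graph, let $S,T$ be nontrivial groups, and let $p$ be the least prime divisor of $|T|$. If $G$ is $S$-connected and
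\[
|T|\ge\Big(\frac{p}{p-1}+\varepsilon\Big)(|S|-1),
\]
then $G$ is $T$-connected. The factor $p/(p-1)$ cannot be lowered.
\end{corollary}

Section \ref{sec:random} contains the proofs of Theorems \ref{thm:main} and \ref{thm:lists} and Corollary \ref{cor:cyc}. Cyclic groups are treated in Section \ref{sec:cyclic}, and highly edge-connected graphs in Section \ref{sec:high}. Section \ref{sec:remarks} lists some questions that remain open.

\section{The linear bound via random shifts}\label{sec:random}

We begin with three standard reductions. For a connected subgraph $H$ of $G$, the graph $G/H$ is obtained by contracting the edges of $H$; any other edge with both ends in $H$ is kept as a loop. The first lemma is the list form of the usual contraction lemma for group connectivity \cite{Lai}.

\begin{lemma}\label{lem:contract}
Let $H$ be a connected subgraph of $G$. If $H$ and $G/H$ are $(T,X)$-connected, then so is $G$.
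\end{lemma}
\begin{proof}
Let $\gamma\in\ZA(G,T)$. Adding up its values on $V(H)$ gives a member of $\ZA(G/H,T)$. Realize it by a mapping $\varphi$ on $E(G)\setminus E(H)$ with values in the lists. Computed in $G$, the function $\gamma-\partial\varphi$ vanishes outside $V(H)$ and has sum zero. It can therefore be realized on $E(H)$ with values in the lists.
\end{proof}

Nash-Williams \cite{NW} and Tutte \cite{Tutte61} proved that a graph has $b$ edge-disjoint spanning trees if and only if every partition of its vertices into $t$ parts is crossed by at least $b(t-1)$ edges. In particular, a $2b$-edge-connected graph has $b$ such trees.

\begin{lemma}\label{lem:dense}
Let $b,c$ be positive integers. Suppose that $G$ is loopless, $|V(G)|\ge2$ and $|E(G)|\ge\frac bc(|V(G)|-1)$. Then some subgraph $H$ with at least two vertices has $b$ spanning trees such that each edge lies in at most $c$ of them.
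\end{lemma}
\begin{proof}
Among the induced subgraphs satisfying the hypothesis, choose $H$ with the fewest vertices. Every nonempty proper subset $W$ of $V(H)$ spans at most $\frac bc(|W|-1)$ edges. So a partition of $V(H)$ into $t\ge2$ parts is crossed by at least $\frac bc(t-1)$ edges. Replace each edge of $H$ by $c$ parallel copies and apply the theorem of Nash-Williams and Tutte.
\end{proof}

If $G$ is connected, every $\gamma\in\ZA(G,T)$ is the boundary of some $\varphi_0:E(G)\to T$. Realizing $\gamma$ with lists $X_e$ is then the same as finding a flow with lists $X_e-\varphi_0(e)$. Thus, for a class of list families that is closed under translating individual lists, it is enough to find flows. In particular, a connected graph is $T$-connected if and only if, for every $f:E(G)\to T$, it has a flow that differs from $f$ on every edge \cite{JLPT}. It follows that a graph which is $S$-connected for a nontrivial group $S$ is $2$-edge-connected.

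For a $2$-edge-connected graph $G$, let $G^\circ$ be obtained by contracting all but one edge of each equivalence class. For $e\in E(G^\circ)$, let $s(e)$ be the size of the class of $e$. The following reduction is essentially the one used in \cite{LT20}.

\begin{lemma}\label{lem:series}
The graph $G^\circ$ is $3$-edge-connected. Moreover, $G$ is $T$-connected if and only if $G^\circ$ is $(T,X)$-connected for all lists with $|T\setminus X_e|\le s(e)$.
\end{lemma}
\begin{proof}
When an edge $e'$ is contracted, the new cuts are the old cuts that avoid $e'$. Hence $G^\circ$ has no cut of size less than three. Each edge $e'$ being contracted forms a cut with the remaining edge $e$ of its class, so it is not a loop. Therefore restriction is a bijection from the flows of $G$ to those of $G^\circ$. Every flow satisfies $\varphi(e')=\pm\varphi(e)$, with a sign that depends only on the orientation. So forbidding one value on each edge of the class amounts to forbidding an arbitrary nonempty set of at most $s(e)$ values on $e$.
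\end{proof}

We now come to the new ingredient, an operation on sets of forbidden values. It has two properties: a mapping that avoids the new sets can be corrected to avoid the old ones, and a random choice of the operation roughly squares the density of a set. Write $d(F)=|F|/|T|$ for $F\subseteq T$. Let $U=\{-1,0,1\}^4$, and for $u\in U$ and $a=(a_1,\dots,a_4)\in T^4$ put $u\cdot a=\sum_i u_ia_i$. Define
\[
F^a=\{x\in T:\ x+u\cdot a\in F\text{ and }x+u'\cdot a\in F\text{ for some }u,u'\in U\text{ with }u\not\equiv u'\ (\mathrm{mod}\ 2)\}.
\]
The correction is made along even subgraphs, as in Jaeger's proof of the $8$-flow theorem \cite{Jaeger}. Corrections with coefficients in $\{0,\pm1\}$ are also used in \cite{LT20}.

\begin{lemma}\label{lem:step}
Suppose that $H$ has spanning trees $Q_1,\dots,Q_4$ with no edge common to all four. Let $a\in T^4$, and let $F_e\subseteq T$ for $e\in E(H)$. If $\varphi:E(H)\to T$ satisfies $\varphi(e)\notin F_e^a$ for all $e$, then there is $\varphi':E(H)\to T$ with $\partial\varphi'=\partial\varphi$ and $\varphi'(e)\notin F_e$ for all $e$.
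\end{lemma}
\begin{proof}
Since $\varphi(e)\notin F^a_e$, there is $b(e)\in\Z_2^4$ such that every $u\in U$ with $\varphi(e)+u\cdot a\in F_e$ is congruent to $b(e)$ modulo $2$.

For $1\le i\le 4$, let $C_i$ be the symmetric difference of the fundamental cycles, with respect to $Q_i$, of the edges $e\notin E(Q_i)$ with $b_i(e)=0$. This is an even subgraph, so there is an integer flow $\psi_i$ equal to $\pm1$ on $C_i$ and to $0$ elsewhere. If $e\notin E(Q_i)$, then $\psi_i(e)\not\equiv b_i(e)\pmod 2$. Each edge lies outside some $Q_i$. Hence $\psi(e)=(\psi_1(e),\dots,\psi_4(e))\in U$ is never congruent to $b(e)$, and $\varphi'(e)=\varphi(e)+\psi(e)\cdot a$ is as required.
\end{proof}

\begin{lemma}\label{lem:clear}
Let $a^{(1)},a^{(2)},\dots$ be independent and uniformly distributed in $T^4$. Given $F\subseteq T$ with $d(F)\le10^{-4}$, put $F_0=F$ and $F_j=(F_{j-1})^{a^{(j)}}$. Then $\PP(F_j\ne\emptyset)\le1/9$ for all sufficiently large $j$.
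\end{lemma}
\begin{proof}
Let $x\in T$ and $a\in T^4$ be uniform and independent. If $u,u'\in U$ are not congruent modulo $2$, then some coordinate of $u'-u$ equals $\pm1$. So $(u'-u)\cdot a$ is uniform in $T$, whatever the structure of $T$. Also $x+u\cdot a$ is uniform and independent of $a$. Hence the pair $(x+u\cdot a,\,x+u'\cdot a)$ is uniform in $T^2$. There are at most $K=\binom{81}{2}=3240$ unordered pairs $\{u,u'\}$, so
\begin{equation}\label{eq:square}
\EE\, d(B^a)\le K\,d(B)^2\qquad\text{for every }B\subseteq T.
\end{equation}

Put $Y_j=\min\{1,K\,d(F_j)\}$. By (\ref{eq:square}),
\[
\EE\,[\,Y_{j+1}\mid F_j\,]\le\min\{1,K^2d(F_j)^2\}=Y_j^2\le Y_j .
\]
This has two consequences. First, for $j\ge1$,
\[
\PP(Y_j=1)\le\EE Y_j\le\EE Y_1\le Y_0^2\le 0.324^2<0.105 .
\]
Second, $\sum_{j\ge0}\EE[Y_j(1-Y_j)]\le\sum_{j\ge0}(\EE Y_j-\EE Y_{j+1})\le1$. All the $Y_j$ take values in one finite set, so $\PP(0<Y_j<1)\to0$. The lemma follows, because $F_j\neq\emptyset$ exactly when $Y_j>0$.
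\end{proof}

The shifts need not empty the forbidden sets of all edges at once. It is enough that they succeed on a subgraph dense enough to be contracted.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:lists}]
We use induction on $|V(G)|$. All lists are nonempty, so we may delete the loops and assume $|V(G)|\ge2$. Then $|E(G)|\ge\frac32|V(G)|$.

Apply Lemma \ref{lem:clear} to the sets $F_{e,0}=T\setminus X_e$, using the same random sequence for all edges, and denote the resulting sets by $F_{e,j}$. For a large $\ell$, the expected number of edges with $F_{e,\ell}=\emptyset$ is at least
\[
\tfrac89|E(G)|\ge\tfrac43|V(G)|.
\]
Fix $a^{(1)},\dots,a^{(\ell)}$ for which there are at least this many. Apply Lemma \ref{lem:dense}, with $b=4$ and $c=3$, to the spanning subgraph formed by these edges. We obtain a subgraph $H$ with at least two vertices that has four spanning trees with no common edge, and $F_{e,\ell}=\emptyset$ for all $e\in E(H)$.

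Let $\gamma\in\ZA(H,T)$. As $H$ is connected, some mapping has boundary $\gamma$, and it avoids the empty sets $F_{e,\ell}$. Applying Lemma \ref{lem:step} with $a^{(\ell)},\dots,a^{(1)}$ in turn, we reach a mapping with boundary $\gamma$ that avoids the sets $F_{e,0}$. So $H$ is $(T,X)$-connected.

The graph $G/H$ is $3$-edge-connected and has fewer vertices than $G$. By induction it is $(T,X)$-connected, and Lemma \ref{lem:contract} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cyc} and Theorem \ref{thm:main}]
If $|T|\ge10^4q(G)$, then $s(e)\le10^{-4}|T|$ for all $e\in E(G^\circ)$, and $G$ is $T$-connected by Lemma \ref{lem:series} and Theorem \ref{thm:lists}. If $|T|\le q(G)$, then Lemma \ref{lem:series} permits an empty list, so $G$ is not $T$-connected. This proves the corollary. An $S$-connected graph with at least one edge therefore has $q(G)\le k-1$, and the theorem follows.
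\end{proof}

\section{Cyclic groups via energy minimization}\label{sec:cyclic}

We use the integrality of flows in the following form: for every real flow $x$ there is an integer flow $z$ with $z(e)\in\{\lfloor x(e)\rfloor,\lceil x(e)\rceil\}$ for all $e$. For $Y\subseteq\Z_n$, let
\[
m(Y)=|\{t\in\Z_n:\ t\in Y\text{ and }t+1\in Y\}|.
\]
Clearly $m(Y)\ge n-2|\Z_n\setminus Y|$.

When the lists are intervals, the next lemma follows from the correction theorem behind Jafari's recent work on circular flows; see \cite{Jafari} and \cite[Section 3]{Naserasr}, where the method is traced to Alon, Buci\'c and Davies. That proof also weights the edges to match a distribution on spanning trees, and then minimizes a quadratic energy. To handle arbitrary lists, we build a periodic energy from the lists themselves and apply the second derivative test.

\begin{lemma}\label{lem:energy}
Let $X_e\subseteq\Z_n$ be nonempty lists. Suppose that $G$ has $n$ spanning trees, not necessarily distinct, such that each edge $e$ lies in at most $m(X_e)$ of them. Then $G$ is $(\Z_n,X)$-connected.
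\end{lemma}
\begin{proof}
The hypothesis is invariant under translating lists, so it is enough to find a flow. Let $I_e$ be the set of real numbers $t$ such that $\lfloor t\rfloor$ and $\lceil t\rceil$ both lie in $X_e$ modulo $n$. This set is nonempty, closed and $n$-periodic, and has measure $m(X_e)$ in each period. By integrality it suffices to find a real flow $x$ with $x(e)\in I_e$ for all $e$. Real flows modulo $n$ times the integer flows form a compact torus. So it suffices to find, for each $\delta>0$, a real flow with ${\rm dist}(x(e),I_e)<\delta$ for all $e$.

Let $E'=\{e:X_e\ne\Z_n\}$, which we may assume to be nonempty. Let $y_e$ be the fraction of the $n$ given trees that avoid $e$. For $e\in E'$, put $g_e(t)=\min\{1,{\rm dist}(t,I_e)/\delta\}$, and let $\mu_e$ be the mean of $g_e$ over a period. The function $g_e$ vanishes on $I_e$ and lies strictly between $0$ and $1$ on some open interval. Hence
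\begin{equation}\label{eq:mu}
0<\mu_e<1-m(X_e)/n\le y_e\qquad(e\in E').
\end{equation}

{\it Choice of weights.} For positive weights $r=(r_e)$ define
\[
\Delta(r)=\sum_Q\prod_{e\notin E(Q)}r_e,\qquad \tau_e=r_e\frac{\partial\log\Delta}{\partial r_e},
\]
where $Q$ ranges over all spanning trees. Write $r_e=\exp(\sigma_e)$ and $\Phi(\sigma)=\log\Delta(r)-\sum_ey_e\sigma_e$, so that $\nabla\Phi=\tau-y$. Averaging the inequality $\log\Delta(r)\ge\sum_{e\notin E(Q)}\sigma_e$ over the $n$ given trees shows that $\Phi\ge0$. For $\theta>0$, a minimizer of $\Phi(\sigma)+\theta\|\sigma\|^2$ therefore exists and satisfies $\theta\|\sigma\|^2\le\Phi(0)$. At this point $\|\tau-y\|=2\theta\|\sigma\|\le2\sqrt{\theta\Phi(0)}$. Taking $\theta$ small and using (\ref{eq:mu}), we obtain weights with $\tau_e>\mu_e$ for all $e\in E'$.

{\it Test flows.} Take the fundamental cycles of a spanning tree as a basis of the real flows, and let $v_e$ be the column vector of their values on $e$. The matrix with columns $v_e$ has maximal minor $\pm1$ on the complement of each spanning tree, and all its other maximal minors vanish. By the Cauchy--Binet formula, $L=\sum_fr_fv_fv_f^{\top}$ has determinant $\Delta(r)$. Hence $\tau_e=r_e\,v_e^{\top}L^{-1}v_e$. For $e\in E'$, the real flow $\psi_e(f)=v_f^{\top}L^{-1}v_e/(v_e^{\top}L^{-1}v_e)$ then satisfies
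\begin{equation}\label{eq:test}
\psi_e(e)=1,\qquad\sum_fr_f\psi_e(f)^2=r_e/\tau_e .
\end{equation}

{\it The energy.} For $e\in E'$, the function $r_e(1-g_e/\mu_e)$ is continuous and $n$-periodic with mean zero. So it is the second derivative of an $n$-periodic function $h_e$. Put $h_e=0$ for $e\notin E'$. Then $h_f''\le r_f$ for every edge $f$. By periodicity, $\sum_fh_f(x(f))$ attains its minimum over real flows at some $x$.

Suppose that ${\rm dist}(x(e),I_e)\ge\delta$ for some $e$. Then $e\in E'$ and $h_e''(x(e))=r_e-r_e/\mu_e$. By (\ref{eq:test}), the second derivative of the energy at $x$ in the direction $\psi_e$ is
\[
\sum_fh_f''(x(f))\,\psi_e(f)^2\le\frac{r_e}{\tau_e}-\frac{r_e}{\mu_e}<0,
\]
which is impossible at a minimum.
\end{proof}

By the theorem of Nash-Williams and Tutte, applied with $m(X_e)$ copies of each edge $e$, the trees in Lemma \ref{lem:energy} exist whenever
\begin{equation}\label{eq:cut}
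\sum_{e\in D}m(X_e)\ge2n\qquad\text{for every edge-cut }D.
\end{equation}
The next lemma bounds the number of forbidden values on a cut. It uses the standard sets with small sumsets in an Abelian group (see \cite{EKP}).

\begin{lemma}\label{lem:cut}
If $G$ is $S$-connected and $|S|=k\ge2$, then every edge-cut $D$ of $G^\circ$ satisfies $\sum_{e\in D}s(e)\le(|D|-1)(k-1)$.
\end{lemma}
\begin{proof}
Write $S=\Z_{n_1}\times\dots\times\Z_{n_j}$. For an element $x$ with coordinates $0\le x_i<n_i$, put $\nu(x)=x_1+n_1x_2+n_1n_2x_3+\cdots$. Then $\nu$ is a bijection onto $\{0,\dots,k-1\}$, and $\nu(x+x')\le\nu(x)+\nu(x')$.

Let $W$ be one side of $D$. Group connectivity does not depend on the orientation, so assume that all edges of $D$ leave $W$. Give each edge $e$ of $G^\circ$ the list $\{x:\nu(x)\le k-1-s(e)\}$, which omits $s(e)$ elements. Choose a boundary whose sum over $W$ is $\nu^{-1}(k-1)$. By Lemma \ref{lem:series} it is realized by some $\varphi$ with values in the lists. Thus
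\[
k-1=\nu\Big(\sum_{e\in D}\varphi(e)\Big)\le\sum_{e\in D}(k-1-s(e)),
\]
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
(1) Let $G$ be $S$-connected, and give $G^\circ$ lists with $|\Z_n\setminus X_e|\le s(e)$. They are nonempty because $s(e)\le k-1<n$. Every edge-cut $D$ of $G^\circ$ has $|D|\ge3$, so Lemma \ref{lem:cut} gives
\[
\sum_{e\in D}m(X_e)\ge|D|n-2(|D|-1)(k-1)\ge\frac{(|D|+1)n}{2}\ge2n .
\]
Hence (\ref{eq:cut}) holds, and we apply Lemmas \ref{lem:energy} and \ref{lem:series}.

(2) Let $f:E(G)\to\Z$ represent the forbidden values in $\Z_n$. Call an integer $t$ bad for $e$ if $nt/k$ is at distance less than $1$ from $f(e)+n\Z$. An open interval of length $2k/n\le1$ contains at most one integer, so the bad integers lie in one residue class modulo $k$. Choose a $\Z_k$-flow that avoids these classes, and lift it to an integer flow $z$ by using fundamental cycles. Round the real flow $nz/k$ to an integer flow $z'$. Then $|z'(e)-nz(e)/k|<1$, so $z'(e)\not\equiv f(e)\pmod n$ for every $e$.

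(3) Here $m(X_e)\ge2n/3$ for all $e$. So (\ref{eq:cut}) holds and Lemma \ref{lem:energy} applies.
\end{proof}

\section{Highly edge-connected graphs}\label{sec:high}

To prove Theorem \ref{thm:spread}, we choose a random subgroup $A$ with a bounded number of generators. We solve the problem in $T/A$ by Theorem \ref{thm:lists}, and then adjust along each generator by Lemma \ref{lem:energy}.

Fix $0<\varepsilon\le1$ and put $\eta=\varepsilon^2/2$. Choose an integer $J\ge3$ with
\begin{equation}\label{eq:J}
J(1-\eta)^{J-1}\eta^{-2}\le\tfrac12\cdot10^{-4}.
\end{equation}
For $Y\subseteq T$ and $a\in T$, write $Y[a]=\{x:x\in Y\text{ and }x+a\in Y\}$. Given $a_1,\dots,a_J\in T$, let $A$ be the subgroup they generate. A coset $C$ of $A$ is {\bf rich for $Y$} if $|Y[a_i]\cap C|\ge\eta|C|/2$ for every $1\le i\le J$.

\begin{lemma}\label{lem:rich}
Let $T$ be nontrivial and let $Y\subseteq T$ be $\varepsilon$-spread. Choose $a_1,\dots,a_J\in T$ uniformly and independently. With probability at least $\eta^J/2$, the fraction of cosets of $A$ that are not rich for $Y$ is at most $10^{-4}$.
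\end{lemma}
\begin{proof}
Let $P=\{a\in T:d(Y[a])\ge\eta\}$, and let $B$ be a proper subgroup of $T$. Since $Y$ is $\varepsilon$-spread, $d(Y)\ge\varepsilon$ and
\[
\frac1{|T|}\sum_{a\notin B}d(Y[a])=\frac1{|T|^2}\sum_{x\in Y}|Y\setminus(x+B)|\ge\varepsilon^2=2\eta .
\]
The terms with $a\notin P$ contribute at most $\eta$ to the left side, so $d(P\setminus B)\ge\eta$. It follows that $d(P)\ge\eta$, and that a uniform element of $P$ lies in $B$ with probability at most $1-\eta$.

With probability at least $\eta^J$, all the $a_i$ lie in $P$. Condition on this event, so that the $a_i$ are independent and uniform in $P$. Fix $i$ and the value of $a_i$, and expand the indicator function of $Y[a_i]$ in characters of $T$ as $\sum_\chi c_\chi\chi$. By Parseval's identity,
\[
\sum_{\chi\ne1}|c_\chi|^2=d(Y[a_i])\big(1-d(Y[a_i])\big)\le\tfrac14 .
\]
For uniform $x\in T$, the density of $Y[a_i]$ in $x+A$ has mean $d(Y[a_i])\ge\eta$. Its variance is $\sum|c_\chi|^2$, summed over the characters $\chi\ne1$ that are trivial on $A$. A given $\chi\ne1$ is trivial on $A$ only if its kernel contains every $a_j$ with $j\ne i$, and this has probability at most $(1-\eta)^{J-1}$. So the expected variance is at most $(1-\eta)^{J-1}/4$.

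By Chebyshev's inequality, the expected fraction of cosets in which $Y[a_i]$ has density less than $\eta/2$ is at most $(1-\eta)^{J-1}\eta^{-2}$. Summing over $i$ and using (\ref{eq:J}), the conditional expectation of the fraction of cosets that are not rich is at most $\frac12\cdot10^{-4}$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
We may assume $\varepsilon\le1$. Put $M=\lceil2/\eta\rceil$ and $\lambda=\lceil4JM\eta^{-J}\rceil$. We use induction on $|V(G)|$, and may again assume that $G$ is loopless with at least two vertices. By Lemma \ref{lem:contract}, it suffices to find a connected, $(T,X)$-connected subgraph with at least two vertices.

By Lemma \ref{lem:rich}, we can fix $a_1,\dots,a_J$ such that, for at least $\eta^J|E(G)|/2\ge JM|V(G)|$ edges $e$, all but a $10^{-4}$ fraction of the cosets of $A$ are rich for $X_e$. By Lemma \ref{lem:dense}, these edges contain a subgraph $H$ with at least two vertices that is the union of $JM$ edge-disjoint spanning trees. In particular, $H$ is $3$-edge-connected. Split $H$ into edge-disjoint spanning subgraphs $H_1,\dots,H_J$, each consisting of $M$ of the trees.

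Let $\gamma\in\ZA(H,T)$. Theorem \ref{thm:lists}, applied in $T/A$, gives a mapping $\bar\varphi:E(H)\to T/A$ with boundary $\gamma+A$ such that each $\bar\varphi(e)$ is rich for $X_e$. Let $n_i$ be the order of $a_i$. For $e\in E(H_i)$, the coset $\bar\varphi(e)$ is a disjoint union of cosets of $\langle a_i\rangle$. In one of them, say $x(e)+\langle a_i\rangle$, the set $X_e[a_i]$ has density at least $\eta/2$. This means that the list
\[
Y_e=\{t\in\Z_{n_i}:x(e)+ta_i\in X_e\}
\]
satisfies $m(Y_e)\ge\lceil\eta n_i/2\rceil$. Repeating each of the $M$ trees of $H_i$ exactly $\lceil\eta n_i/2\rceil$ times gives at least $n_i$ trees. So $H_i$ is $(\Z_{n_i},Y)$-connected by Lemma \ref{lem:energy}.

The function $\gamma-\partial x$ takes values in $A$ and has sum zero. Hence
\[
\gamma-\partial x=\sum_{i=1}^J\gamma_ia_i\qquad\text{for some }\gamma_i\in\ZA(H,\Z_{n_i}).
\]
Indeed, choose such a representation at all vertices but one, and define each $\gamma_i$ at the last vertex so that its sum is zero. Realize $\gamma_i$ on $H_i$ by a mapping $t_i$ with $t_i(e)\in Y_e$, and put $\varphi(e)=x(e)+t_i(e)a_i$ for $e\in E(H_i)$. Then $\partial\varphi=\gamma$ and $\varphi(e)\in X_e$ for all $e\in E(H)$. Thus $H$ is $(T,X)$-connected.
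\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
We may assume $\varepsilon\le1$. Take $\lambda\ge3$ as given by Theorem \ref{thm:spread} for $\varepsilon/8$. Then $G^\circ$ is $\lambda$-edge-connected, and $s(e)\le|S|-1$ for all $e$. Put $\theta=1-1/p$, so that $1/2\le\theta<1$. If $|T\setminus X_e|\le s(e)$, then
\[
d(X_e)\ge1-\frac{\theta}{1+\theta\varepsilon}=\frac1p+\frac{\theta^2\varepsilon}{1+\theta\varepsilon}\ge\frac1p+\frac\varepsilon8 .
\]
A coset of a proper subgroup has density at most $1/p$, so $X_e$ is $(\varepsilon/8)$-spread. By Theorem \ref{thm:spread} and Lemma \ref{lem:series}, $G$ is $T$-connected.

For sharpness we use the graphs of \cite{LT20}. Let $k$ be an odd prime, and let $G$ consist of two vertices joined by $\max\{\lambda,k-1\}$ internally disjoint paths of length $k-2$. Then $G^\circ$ has two vertices, and $s(e)=k-2$ for all $e$. By the Cauchy--Davenport theorem, a sum of $k-1$ subsets of $\Z_k$ of size at least two is all of $\Z_k$. So $G$ is $\Z_k$-connected. If $|T|\le\frac p{p-1}(k-2)$, then Lemma \ref{lem:series} permits every list to be the same subgroup of index $p$, and so $G$ is not $T$-connected. Taking $k$ to be the least prime with $k-2\ge(1-1/p)|T|$, the prime number theorem gives $|T|/k\to p/(p-1)$ as $|T|\to\infty$ with $p$ fixed.
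\end{proof}

With $T=\Z_{2k-4}$, the same graph gives the example mentioned after Theorem \ref{thm:cyclic}.

\section{Concluding Remarks}\label{sec:remarks}

Theorem \ref{thm:main} settles the order of growth of $g$, but not the constant, and we have not tried to optimize $10^4$. The factor $2$ is asymptotically correct for pairs of cyclic groups by Theorem \ref{thm:cyclic}(2), and for subdivisions of highly edge-connected graphs by Corollary \ref{cor:sharp}. We know of no example that needs more.

\begin{problem}
Is $g(k)\le(2+o(1))k$?
\end{problem}

The best fraction in Theorem \ref{thm:lists} lies between $10^{-4}$ and $1/4$, and it is at least $1/6$ for cyclic groups. The fraction $1/5$ would imply the conjecture of Jaeger et al.\ \cite{JLPT} that $3$-edge-connected graphs are $\Z_5$-connected, and hence Tutte's $5$-flow conjecture. At the other end, Theorem \ref{thm:spread} covers all lists of density at least $1/2+\varepsilon$, with a connectivity that depends on $\varepsilon$.

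\begin{problem}
Is there an absolute constant $\lambda$ such that every $\lambda$-edge-connected graph is $(T,X)$-connected whenever $|X_e|>|T|/2$ for all $e$?
\end{problem}

Finally, Langhede and Thomassen \cite{LT20} also defined the analogue $h(k)$ of $g(k)$ for group coloring. They showed that $h(k)<(2+o(1))k\ln k$, and that $h(k)>(2-o(1))k$ infinitely often. Our method does not decide whether $h$ is linear. It relies on $3$-edge-connected graphs being dense enough to lose a fixed fraction of their edges, and the dual property fails for simple graphs of large average degree.

\end{document}
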